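\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{thrm}[prp]{Theorem}
\newtheorem{crll}[prp]{Corollary}
\newtheorem{lmm}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lag}{\mathscr{L}}
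\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LM}{Lag}

\begin{document}
\begin{center}
\textbf{\Large Classification of the multiforms of the Drinfeld--Sokolov hierarchies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all the closed forms and all the Lagrangian multiforms, in every degree, of the Drinfeld--Sokolov hierarchy attached to a simple Lie algebra and a regular semisimple element of grade one in its loop algebra. Closed forms are generated by the differentials of the times, by the conservation laws, and by one new odd class for each basic invariant of degree at least three. There is a single relation. Lagrangian multiforms, taken modulo trivial ones, are in bijection with symplectic multiforms and are computed by an explicit complex. In particular, the Korteweg--de Vries hierarchy has no nontrivial Lagrangian $2$-form, its potential form has exactly two independent ones, and each Ablowitz--Kaup--Newell--Segur hierarchy has exactly one. We also compute the closed forms of the principal modified hierarchies, and prove that every closed form of the full KdV and modified KdV hierarchies survives quantisation. The proofs rest on a comparison theorem between the cohomology of a loop algebra and that of the abelian subalgebra which generates the flows.
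\end{abstract}

\section{Introduction}

This paper brings together two lines of work on integrable hierarchies. The first goes back to Lobb and Nijhoff \cite{LN}, who proposed to describe a whole hierarchy by one horizontal form $\Lag$ on the space of its times, a \emph{Lagrangian multiform}. Solutions obey the multiform Euler--Lagrange equations $\delta d\Lag=0$ and the closure relation $d\Lag=0$. A guiding idea of the theory is that these are equations for $\Lag$ as much as for the fields.

Caudrelier and Stoppato \cite{CS} developed the Hamiltonian side. From $\Lag$ they obtained a Hamiltonian multiform and a symplectic multiform, both closed on solutions, and they treated conservation laws as closed $1$-forms. They found that their method misses some conservation laws, and they left open the link with Magri's bi-Hamiltonian theory \cite{Magri}. Multiforms are now available for many hierarchies \cite{SV,SNC,PV,CS2,CSV}, and Vergallo and Vermeeren \cite{VV} have obtained two inequivalent ones from a bi-Hamiltonian structure. These are existence results. They do not say which other multiforms a hierarchy has.

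The second line is cohomological. Feigin and Frenkel realised the fields of a hierarchy as functions on a homogeneous space of a loop group \cite{FF95}, and quantised the Hamiltonians by deforming a complex \cite{FF96}. Yanagida \cite{Y} recently raised the corresponding lifting problem for closed multi-time forms. For the modified Korteweg--de Vries (mKdV) hierarchy, he determined the second cohomology in weight zero and in odd weights at least three, and showed that it survives quantisation.

We are thus led to three questions.
\begin{enumerate}
\item What are all the forms which are closed on the solutions of a hierarchy?
\item What are all its Lagrangian multiforms, and all its symplectic multiforms?
\item Which closed forms survive quantisation?
\end{enumerate}
We study them for the Drinfeld--Sokolov hierarchies \cite{DS,GHM} of a simple Lie algebra $\g$ with exponents $m_1,\dots,m_r$. We obtain the following.
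\begin{itemize}
\item We compute the \textbf{closed forms} modulo exact ones, in all degrees and weights (Theorem \ref{closed}). Besides the times and the conservation laws, there is one generator of degree $2m_i-1$ for each exponent $m_i>1$. The principal modified hierarchies have $2r$ further generators.
\item We compute the \textbf{Lagrangian multiforms} of every degree modulo trivial ones, for all unmodified hierarchies and their potential forms (Theorem \ref{lagr}). This also classifies the symplectic multiforms. In degree two there is one multiform for each power of the spectral parameter which satisfies an isotropy condition (Corollary \ref{twoforms}). These powers play the role of the rungs of Magri's ladder, and the condition says exactly which potentials each rung needs.
\item We solve the \textbf{lifting problem} in all degrees and weights for the full KdV and mKdV hierarchies: the quantum cohomology is a flat deformation of the classical one (Theorem \ref{quantum}).
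\end{itemize}
The main tool is Theorem \ref{comparison}. It says that a map of modules which induces an isomorphism on the cohomology of the loop algebra also does so on the cohomology of the abelian subalgebra which generates the flows. The former cohomology is classical, and the latter is the one we want.

Parts of the answer have precedents. For $\g=\mathfrak{sl}_2$, the quotient of an exterior algebra by a symplectic form also describes the cohomology of an affine hyperelliptic Jacobian \cite{NS,Nak}; see \cite{BBS} for its connection with KdV fields. Symplectic forms labelled by powers of the spectral parameter occur in \cite{KP}, families of Lagrangians for one equation in \cite{NP}, and multiforms of Chern--Simons type in \cite{MNR}. The use of dispersion relations in our comparison theorem is in the spirit of the symbolic method \cite{SW}, and Koszul complexes are also used in \cite{Y}.

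Throughout, coefficients are polynomial and all the positive times are included. We do not treat finite subfamilies of times, nor negative flows such as the sine-Gordon flow.

Section \ref{sec:results} contains the definitions and the statement of the classification, which is proved in Section \ref{sec:proofs}. Sections \ref{sec:kdv}, \ref{sec:mkdv} and \ref{sec:akns} deal with the (potential) KdV hierarchy, the mKdV hierarchy and quantisation, and the Ablowitz--Kaup--Newell--Segur (AKNS) hierarchy.

\section{Closed forms, Lagrangian multiforms and symplectic multiforms}\label{sec:results}

\subsection{The hierarchies}\label{sec:hier}

Let $\g$ be a complex simple Lie algebra with invariant form $(\,,)$ and exponents $1=m_1<m_2\le\dots\le m_r$. Let $P_1=(\,,),P_2,\dots,P_r$ be basic invariants, viewed as symmetric forms in $m_i+1$ arguments. Put $L=\g[\lambda,\lambda^{-1}]$, and write $\Res$ for the coefficient of $\lambda^{-1}$.

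Fix a semisimple $s\in\g$ such that $\operatorname{ad}s$ has integer eigenvalues, and an integer $\ell$ larger than all of them. If $[s,X]=jX$, we give $X\lambda^n$ the \emph{grade} $j+\ell n$, so that $L=\bigoplus L_j$. Fix $\Lambda\in L_1$ whose value $\Lambda(1)$ at $\lambda=1$ is regular semisimple, and let $\h$ be the centraliser of $\Lambda(1)$.

The substitution $X\lambda^n\mapsto X\zeta^{j+\ell n}$ identifies $L$ with the fixed points in $\g[\zeta^{\pm1}]$ of an automorphism of order $\ell$. It sends $\Lambda$ to $\zeta\Lambda(1)$. Hence
\begin{equation}\label{am}
L=\fa\oplus\fm,\qquad \fa=L\cap\h[\zeta^{\pm1}],\qquad \fm=L\cap\h^\perp[\zeta^{\pm1}].
\end{equation}
The abelian subalgebra $\fa$ is the centraliser of $\Lambda$, and it is stable under multiplication by $\lambda^{\pm1}$. The form $\Res\lambda^{-1}(X,Y)$ puts $\fa_{-j}$ and $\fa_j$ in duality, and on these spaces $\Res(X,\partial_\lambda Y)$ is $j/\ell$ times this form. We set $\fa_+=\fa_{\ge0}$ and $\fa_-=\fa_{<0}$.

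We consider two choices of a subalgebra $\fp\subset L$.
\begin{itemize}
\item The \emph{unmodified} case is $\fp=\g[\lambda]$, with any grading as above.
\item The \emph{modified} case is $\fp=L_{\ge0}$, with the principal grading. Here $s=\rho^\vee$, $\ell$ is the Coxeter number, and $L_0$ is a Cartan subalgebra.
\end{itemize}
In both cases $L/\fp$ has negative grades. Also $\fa_-\cap\fp=0$, since an element of negative grade in $\g[\lambda]$ is a nilpotent element of $\g$.

Let $\cO$ be the graded dual of the induced module $U(L)\otimes_{U(\fp)}\C$. It is the algebra of polynomial functions on the big cell of a flag manifold of the loop group, and $L$ acts on it by derivations $\partial_X$. It is graded by a nonnegative \emph{weight}, which $L_j$ raises by $j$. The \emph{algebra of fields} is
\[
A=\cO^{\fa_-}.
\]
By the Poincar\'e--Birkhoff--Witt theorem, $A$ is a polynomial algebra and $\cO\cong A\otimes\C[\fa_-]$, with $\fa_-$ acting by translations. The \emph{hierarchy} is the family of commuting derivations $\partial_a$ of $A$, for $a\in\fa_+$, and $\partial_\Lambda$ is the space derivative. This is the standard geometric form of the Drinfeld--Sokolov hierarchies; see \cite{FF95,BF,Na} for its equivalence with the Lax form.

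Lagrangian descriptions often require potentials. In the unmodified case, let $\fb\subset\fa_-$ be a graded subspace of finite codimension, and put $E=\fa_-/\fb$. Let $\fa$ act on $\C[E]$ by translations, with $\fa_+$ acting trivially, and set
\[
A_\fb=(\cO\otimes\C[E])^{\fa_-},\qquad \ft=\fa_+\oplus\fb.
\]
Then $A_\fb$ is obtained from $A$ by adjoining $\dim E$ variables whose derivatives lie in $A$. These are the \emph{potentials}. There are none when $\fb=\fa_-$, which we always assume in the modified case.

For a graded Lie algebra $\fk$ and a graded module $N$, a $q$-cochain of weight $w$ is an alternating map which sends arguments of grades $j_1,\dots,j_q$ into $N_{w+j_1+\dots+j_q}$. We write $C(\fk,N)$ for the Chevalley--Eilenberg complex of finite sums of such cochains, $H(\fk,N)$ for its cohomology, and $C(\fk)=C(\fk,\C)$. Two conventions will be in force.
\begin{itemize}
\item Tensor products with $C(\fk)$ are completed: infinite sums of monomials of a fixed degree and weight are allowed.
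\item The values of a cochain have bounded degree in the undifferentiated potentials.
\end{itemize}
Thus $C(\fa_+,A_\fb)$ is the complex of horizontal forms on solutions, and its differential is the horizontal differential $d$. The forms with constant coefficients make up $C(\fa_+)$.

\subsection{Lagrangian and symplectic multiforms}

Choose homogeneous generators $u^i$ of positive weight for $A_\fb$ as a differential algebra, consisting of the potentials and of elements of $A$. Let $\cJ$ be the polynomial algebra on all their multi-time derivatives. Let $\cI$ be the kernel of $\cJ\to A_\fb$, that is, the ideal of the equations of motion.

\begin{dfn}
A \emph{Lagrangian $q$-form} of the hierarchy is a form $\Lag\in C^q(\fa_+,\cJ)$ such that $d\Lag$ has coefficients in $\cI^2$. It is \emph{trivial} if it is the sum of an exact form, a form with constant coefficients and a form with coefficients in $\cI^2$. We denote by $\LM^q$ the space of Lagrangian $q$-forms modulo trivial ones.
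\end{dfn}

By the sequence \eqref{conormal} below, the condition says precisely that $d\Lag$ and $\delta d\Lag$ vanish on solutions. We do not demand conversely that $\delta d\Lag=0$ imply the hierarchy, so all multiforms in that stricter sense are included. Forms with coefficients in $\cI^2$ must be discarded, since every system of equations has them.

Let $\Omega^p$ be the module of vertical $p$-forms of $A_\fb$, and let $Z^2\subset\Omega^2$ consist of the $\delta$-closed ones. Define
\[
\cT=C(\fa_+,A_\fb)\oplus C(\fa_+,\Omega^1)[-1],
\]
with differential $d+\delta$. This is the variational bicomplex on solutions, modulo vertical degree at least two.

\begin{prp}\label{reduction}
Let $\Lag$ be a Lagrangian $q$-form. Then $\delta\Lag=-d\Omega^{(1)}$ on solutions for some form $\Omega^{(1)}$. The maps $\Lag\mapsto(\Lag,\Omega^{(1)})$ and $\Lag\mapsto\delta\Omega^{(1)}$ induce isomorphisms
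\[
\LM^q\cong H^q(\cT)/C^q(\fa_+)\cong H^{q-1}(\fa_+,Z^2).
\]
\end{prp}

For $q=2$, the form $\delta\Omega^{(1)}$ is the symplectic multiform of \cite{CS}. Compare \cite{Kh} for the inverse problem in the case of volume forms.

\begin{proof}
By definition, $\LM^q$ is $H^q(\fa_+,\cJ/\cI^2)$ modulo constants. Put $N=A_\fb\otimes_\cJ\Omega^1_\cJ$. Since $A_\fb$ is a polynomial algebra, the conormal sequence
\begin{equation}\label{conormal}
0\to\cI/\cI^2\xrightarrow{\ \delta\ }N\to\Omega^1\to0
\end{equation}
is exact. Therefore so is $0\to\cJ/\cI^2\to A_\fb\oplus N\to\Omega^1\to0$.

The module $N$ is a sum of copies of $A_\fb\otimes\Sym\fa_+$ with the diagonal action, so it is free over $\Sym\fa_+$. The Koszul complex of $n$ of the variables on a free module has cohomology only in degree $n$. In each weight, $C(\fa_+,N)$ is an inverse limit of such complexes along surjective maps, with $n\to\infty$. Hence it is acyclic. This gives the existence of $\Omega^{(1)}$ and the first isomorphism.

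The second follows from the algebraic Poincar\'e lemma, which says that $0\to A_\fb/\C\to\Omega^1\to Z^2\to0$ is exact.

These arguments respect our convention on potentials. Indeed, $\cI$ is generated by elements free of undifferentiated potentials, the part of $N$ of bounded degree in them is again free, and the Poincar\'e homotopy raises that degree by at most one.
\end{proof}

\subsection{The classification}

Let $\alpha\in\ft^*\otimes\ft$ be the tautological $\ft$-valued $1$-cochain, and put
\[
\omega=\Res(\alpha,\partial_\lambda\alpha)\in C^2(\ft).
\]

\begin{thrm}[Closed forms]\label{closed}
There are isomorphisms of algebras, preserving degree and weight, as follows. In the unmodified case,
\[
H(\fa_+,A_\fb)\cong C(\ft)/(\omega)\otimes\ext(z_2,\dots,z_r).
\]
In the modified case,
\[
H(\fa_+,A)\cong C(\fa)/(\omega)\otimes\ext(z_2,\dots,z_r)\otimes\ext L_0^*\otimes\C[w_1,\dots,w_r].
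\]
Here $z_i$, $w_i$ and the elements of $L_0^*$ have weight zero, and degrees $2m_i-1$, $2m_i$ and $1$ respectively.
\end{thrm}

The elements of $\fa_+^*$ are the differentials $dt$ of the times, and those of $\fb^*$ correspond to conservation laws $\theta$. In suitable bases, the relation $\omega=0$ says that $\sum dt_j\wedge\theta_j$ is exact. A Hamiltonian multiform in the sense of \cite{CS} is a closed $2$-form. So in the unmodified case it is, up to an exact form, a quadratic expression in the $dt$'s and $\theta$'s.

To describe Lagrangian multiforms, we define a graded commutative algebra $\cM_\fb$. Its generators of vertical degree zero are $\ft^*$ and $z_1,\dots,z_r$, with the degrees above. Its generators of vertical degree one all have degree two. They are:
\begin{itemize}
\item a copy of $\fb^*$, which we collect in a tautological $\fb$-valued element $\vartheta$;
\item symbols $c_f$, linear in $f\in\C[\lambda]$, where $c_{\lambda^n}$ has weight $n\ell$.
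\end{itemize}
The only relations are that terms of vertical degree at least two vanish. The differential is
\begin{equation}\label{model}
\begin{gathered}
D\alpha=\vartheta,\qquad D\vartheta=0,\qquad Dc_f=\Res f\,(\partial_\lambda\alpha,\vartheta),\qquad Dz_1=\omega-2c_1,\\
Dz_i=\Res P_i(\alpha,\partial_\lambda\alpha,\vartheta,\dots,\vartheta)\quad(i\ge2).
\end{gathered}
\end{equation}
In particular $D$ vanishes on $\fa_+^*$, and $Dz_i=0$ when $m_i\ge3$.

\begin{thrm}[Lagrangian multiforms]\label{lagr}
In the unmodified case, there is for every $q$ a weight-preserving isomorphism
\[
\LM^q\cong H^q(\cM_\fb)/C^q(\fa_+).
\]
Restricting a multiform to solutions corresponds to dropping the terms of vertical degree one.
\end{thrm}

\begin{crll}[Lagrangian $2$-forms]\label{twoforms}
The space $\LM^2$ has a basis with one element, of weight $(n+1)\ell$, for each integer $n\ge0$ such that
\begin{equation}\label{isotropy}
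\Res\lambda^n(X,Y)=0\qquad\text{for all }X,Y\in\fb.
\end{equation}
\end{crll}

\begin{proof}
An element of degree two in $\cM_\fb$ has the form $B+c_f+z_1\xi+\vartheta'$. Here $B\in C^2(\ft)$, $\xi\in\ft^*$, and $\vartheta'$ is a component of $\vartheta$, which is exact. The term $-2c_1\xi$ in the differential cannot cancel against any other, so $\xi=0$ for a cocycle.

The remaining condition is $DB+Dc_f=0$. It says that $B(X,Y)=-\Res f\,(X,\partial_\lambda Y)$ for $X\in\fb$ and $Y\in\ft$. This determines $B$ modulo $C^2(\fa_+)$. It is solvable if and only if the right-hand side is antisymmetric on $\fb$. Integrating by parts, this means that $\Res f'\,(X,Y)=0$ on $\fb$. Finally, the coboundary $Dz_1$ removes the constant term of $f$.
\end{proof}

\begin{crll}
In the unmodified case, each exponent $m_i\ge3$ gives a Lagrangian $(2m_i-1)$-form of weight zero which is not exact on solutions, even modulo constant forms.
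\end{crll}

\begin{proof}
The generator $z_i$ is closed in $\cM_\fb$, and Theorem \ref{closed} identifies its restriction to solutions.
\end{proof}

\section{From the loop algebra to the hierarchy}\label{sec:proofs}

\subsection{The comparison theorem}

Let $Q$ be a vector space with a homological degree which is bounded below and a grade which is bounded above. We call a differential on $\ext L\otimes Q$ \emph{admissible} if it preserves the grade and has the form
\begin{equation}\label{adm}
\partial(X\otimes q)=\partial_LX\otimes q+\sum\pm X'\otimes\tau(X''\otimes q).
\end{equation}
Here $\partial_L$ is the Chevalley--Eilenberg boundary and $\tau:\ext L\otimes Q\to Q$ is linear. The sum, with the usual signs, runs over all ways of splitting the wedge product $X$ into two possibly empty parts.

Dualising in each grade, we obtain a differential graded module $C(L)\otimes Q^*$ over $C(L)$, which we also call admissible. A \emph{morphism} is the dual of a grade-preserving chain map given by a sum of the kind in \eqref{adm}. Modules and morphisms can be restricted to $\fa$, by replacing $\ext L$ with $\ext\fa$. For example, $C(L,\cO)$ is admissible, and its restriction is $C(\fa,\cO)$.

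\begin{thrm}[Comparison]\label{comparison}
If a morphism of admissible modules is a quasi-isomorphism, then so is its restriction to $\fa$.
\end{thrm}

The cone of a morphism is admissible. So we must show that $Y=\ext\fa\otimes Q$ is acyclic whenever $\ext L\otimes Q$ is. For an $\fa$-module $N$, let $Y(N)=Y\otimes N$, with the differential of $Y$ plus the Chevalley--Eilenberg term for the action on $N$.

\begin{lmm}\label{key}
The complex $Y(\fm)$ is acyclic. If $H_q(Y)=0$ for all $q<q_0$, then $H_q(Y(\ext^p\fm))=0$ for all $q<q_0$ and all $p\ge1$.
\end{lmm}

\begin{proof}
By \eqref{am}, the $\fa$-module $\ext^p\fm$ is a direct summand of $(\h^\perp[\zeta^{\pm1}])^{\otimes p}$. This in turn is a direct sum of modules $R=\C[\zeta_1^{\pm1},\dots,\zeta_p^{\pm1}]$, one for each sequence of roots $\beta_1,\dots,\beta_p$ of $\h$. An element $h\zeta^n\in\fa$ acts on $R$ as multiplication by
\[
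\pi(h\zeta^n)=\sum_{i=1}^p\beta_i(h)\,\zeta_i^n.
\]
It suffices to treat $Y(R)$, which is a complex of free $R$-modules. Let $I\subset R$ be the ideal generated by $\pi(\fa)$.

\emph{The ideal $I$ is generated by $\pi(\fa_{\ge n})$ for every $n$.} Let $e_k$ be the elementary symmetric polynomials in $\zeta_1^\ell,\dots,\zeta_p^\ell$. For $a\in\fa$ we have
\[
\sum_{k=0}^p(-1)^ke_{p-k}\,\pi(\lambda^ka)=0.
\]
Since $e_p$ is a unit, $\pi(a)$ lies in the ideal generated by $\pi(\lambda a),\dots,\pi(\lambda^pa)$. Iterating proves the claim.

\emph{The ideal $I$ annihilates the homology of $Y(R)$.} Let $c$ be a cycle and let $a\in\fa$ be homogeneous. Then
\[
\partial(a\wedge c)=\pm\pi(a)\,c+T_ac,
\]
where $T_ac$ collects the terms in which $a$ is an argument of $\tau$. The chain $c$ is a finite sum, $\tau$ preserves the grade, and the grades in $Q$ are bounded above. Hence $T_ac=0$ once the grade of $a$ is large enough. So $\pi(\fa_{\ge n})$ kills the class of $c$ for some $n$, and by the first claim so does $I$.

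If $p=1$, then $\pi(\Lambda)=\beta_1(\Lambda(1))\zeta_1$ is a unit. Thus $I=R$ and $Y(R)$ is acyclic.

In general, suppose that $Y(R)$ is not acyclic, and let $q$ be the lowest degree with $H_q(Y(R))\ne0$. Since $Y(R)$ is free and bounded below,
\[
H_q\big(Y(R)\otimes_RR/I\big)=H_q(Y(R))\otimes_RR/I=H_q(Y(R))\ne0.
\]
But $\fa$ acts trivially on $R/I$, so the left-hand side equals $H_q(Y)\otimes_\C R/I$. Therefore $q\ge q_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Filter $\ext L\otimes Q$ by the subcomplexes $F_p=\ext\fa\otimes\ext^{\le p}\fm\otimes Q$. Then $F_0=Y$. Since $[\fa,\fa]=0$ and $[\fa,\fm]\subset\fm$, the quotient $F_p/F_{p-1}$ is $Y(\ext^p\fm)$ with degrees raised by $p$.

Suppose that $Y$ is not acyclic, and let $q_0$ be the lowest degree in which it has homology. By Lemma \ref{key}, $F_1/F_0$ is acyclic, and for $p\ge2$ the quotient $F_p/F_{p-1}$ has no homology below degree $q_0+2$. Hence $(\ext L\otimes Q)/Y$ has no homology in degree $q_0+1$. It follows that $H_{q_0}(Y)$ injects into $H_{q_0}(\ext L\otimes Q)=0$, which is a contradiction.
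\end{proof}

\subsection{Closed forms}\label{sec:closedproof}

Let $\cA$ be the tautological $L$-valued $1$-cochain on $L$. Consider the cocycles
\begin{equation}\label{xy}
x_i=\Res\lambda^{-1}P_i\big(\cA,[\cA,\cA]^{m_i}\big),\qquad
y_i=\Res P_i\big(\cA,\partial_\lambda\cA,[\cA,\cA]^{m_i-1}\big),
\end{equation}
where exponents indicate repeated arguments. They have weight zero, and degrees $2m_i+1$ and $2m_i$. We use two classical results.
\begin{enumerate}
\item[(a)] The cohomology of the loop algebra is that of the loop group: $H(L)=\ext(x_1,\dots,x_r)\otimes\C[y_1,\dots,y_r]$. See \cite{Fe,Le,Ku}, and \cite[\S4.11]{PS} for the cocycles.
\item[(b)] By the Garland--Lepowsky theorem \cite{GL,Ku}, restriction gives $H(\g[\lambda])\cong H(\g)$, which is the exterior algebra on the $x_i$. For the principal grading it gives $H(L_{\ge0})\cong\ext L_0^*$. Moreover, the adjoint representation of $\g$ occurs exactly once in the homology of $\lambda\g[\lambda]$, namely in degree one.
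\end{enumerate}

\begin{proof}[Proof of Theorem \ref{closed} without potentials]
By Shapiro's lemma, $H(L,\cO)=H(\fp)$.

In the unmodified case the $y_i$ vanish on $\fp$, so they have primitives of weight zero in $C(L,\cO)$. Put
\[
K=C(L)\otimes\ext(z_1,\dots,z_r),\qquad dz_i=y_i.
\]
Sending $z_i$ to a primitive of $y_i$ defines a map of algebras $K\to C(L,\cO)$, which is a morphism of admissible modules. By (a), $H(K)$ is the exterior algebra on the $x_i$. By (b), the map is then a quasi-isomorphism.

In the modified case the $x_i$ and $y_i$ vanish on $L_0$, so by (b) they are all exact in $C(L,\cO)$. We now take
\[
K=C(L)\otimes\ext(z_1,\dots,z_r)\otimes\C[w_1,\dots,w_r]\otimes\ext L_0^*,\qquad dz_i=y_i,\quad dw_i=x_i.
\]
We send $z_i$ and $w_i$ to primitives, and $L_0^*$ to cocycles representing $H^1(\fp)$, all of weight zero. By (a), $H(K)=\ext L_0^*$, so we again obtain a quasi-isomorphism.

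In both cases Theorem \ref{comparison} shows that $K|_\fa\to C(\fa,\cO)$ is a quasi-isomorphism. So is the inclusion $C(\fa_+,A)\to C(\fa,\cO)$, because $\cO\cong A\otimes\C[\fa_-]$.

It remains to compute the cohomology of $K|_\fa$. As $\fa$ is abelian, all the cocycles \eqref{xy} vanish on it except $y_1$, which restricts to $\omega$. Multiplication by $\omega$ is injective on $C(\fa)$. Indeed, a nonzero $q$-cochain is nonzero on some finite-dimensional subspace, which we may enlarge until $\omega$ has rank at least $2q+2$ on it. There, multiplication by $\omega$ is injective in degree $q$. The generator $z_1$ therefore imposes the relation $\omega=0$ and contributes nothing else.
\end{proof}

Potentials will be added at the end of the next subsection.

\subsection{Lagrangian multiforms}

Now $\fp=\g[\lambda]$. By Proposition \ref{reduction}, we have to compute the cohomology of $\cT$. We first assume that there are no potentials, and write $\cM=\cM_{\fa_-}$.

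\paragraph{An equivariant complex.}
The Weil algebra $W(L)$ is generated by the components of $\cA$ and of an $L$-valued element $F$ of degree two, with
\[
D\cA=F-\tfrac12[\cA,\cA],\qquad DF=[F,\cA].
\]
As in the BRST model of equivariant cohomology \cite{Ka}, we extend $D$ to the vertical forms $\xi$ of $\cO$ by
\[
D\xi=\delta\xi+\mathrm{Lie}_\cA\,\xi-\iota_F\xi.
\]
We give $F$ and $\delta$ vertical degree one, and discard all terms of vertical degree at least two. The result is a differential graded algebra
\[
\cW=C(L,\cO)\oplus C(L,\Omega^1_\cO)[-1]\oplus C(L,\Hom(L,\cO))[-2].
\]

Restrict $\cA$ and $F$ to $\fp$, evaluate functions at the base point, and send $\Omega^1_\cO$ to zero. This maps $\cW$ onto the truncated Weil algebra $C(\fp)\oplus C(\fp,\fp^*)[-2]$. Let $\cW'$ be the kernel. The inclusion $\Omega^1_\cO\subset\Hom(L,\cO)$ is coinduced from the inclusion of $\fp$-modules $(L/\fp)^*\subset L^*$, whose quotient is $\fp^*$. By Shapiro's lemma, both graded pieces of $\cW'$ for the vertical degree are therefore acyclic.

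\paragraph{The generators.}
For $f\in\C[\lambda]$, put $\rho_f=\Res f\,(\partial_\lambda\cA,F)$. It vanishes on $\fp$. It is closed, because $D(\partial_\lambda\cA,F)=\frac12\partial_\lambda(F,F)$ has vertical degree two. Hence
\[
\rho_f=Dc_f
\]
for some $c_f\in\cW'$ of vertical degree one, which we choose to be linear in $f$ and of the correct weight.

Next, regard $\lambda$ as an additional coordinate, so that the curvature of $\cA$ becomes $\mathbb F=F+d\lambda\wedge\partial_\lambda\cA$. The Chern--Simons form
\[
\mathrm{CS}_i=(m_i+1)\int_0^1P_i\Big(\cA,\big(t\mathbb F+\tfrac12(t^2-t)[\cA,\cA]\big)^{m_i}\Big)dt
\]
satisfies $(D+d\lambda\,\partial_\lambda)\mathrm{CS}_i=P_i(\mathbb F^{m_i+1})$. Let $Y_i$ be the residue of the coefficient of $d\lambda$ in $-\mathrm{CS}_i/m_i$, with $d\lambda$ written on the left. These formulas give four properties.
\begin{itemize}
\item $Y_i$ vanishes on $\fp$.
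\item The part of $Y_i$ of vertical degree zero is a nonzero multiple of $y_i$.
\item $DY_i=\frac{m_i+1}{m_i}\Res P_i(\partial_\lambda\cA,F^{m_i})$. In $\cW$ this is $2\rho_1$ for $i=1$, and zero otherwise.
\item On $\fa$, the element $Y_i$ equals $\Res P_i(\cA,\partial_\lambda\cA,F^{m_i-1})$.
\end{itemize}
Since $\cW'$ is acyclic, it contains elements $z_i$ of weight zero with
\[
Dz_1=Y_1-2c_1,\qquad Dz_i=Y_i\quad(i\ge2).
\]

\begin{lmm}\label{oneforms}
Let $\bar c_f$ be the component of $c_f$ in $C^1(L,\Omega^1_\cO)$. The $\bar c_{\lambda^n}$, $n\ge0$, are cocycles, and they form a basis of $H(L,\Omega^1_\cO)$ as a module over $H(L,\cO)=H(\g)$.
\end{lmm}

\begin{proof}
They are cocycles because $\rho_f$ has no component in $C(L,\Omega^1_\cO)$. By Shapiro's lemma and the Hochschild--Serre decomposition,
\[
H(L,\Omega^1_\cO)=H(\fp,(L/\fp)^*)=H(\g)\otimes H(\fp,\g;(L/\fp)^*).
\]
The module $L/\fp$ is the union of its submodules $\lambda^{-n}\fp/\fp$. The successive quotients are copies of $\g$ on which $\lambda\fp$ acts trivially. By (b), each has one-dimensional relative homology, in degree one. So $H(\fp,\g;(L/\fp)^*)$ lies in degree one, and has dimension one in each weight $n\ell$, $n\ge0$.

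Now restrict $\cA$ to $\fp$ in the equation $Dc_f=\rho_f$, and evaluate at the base point. The other component of $c_f$ becomes an element of $(L/\fp)^*$, since $c_f\in\cW'$. Hence $\bar c_f$ is cohomologous, up to sign, to the relative cocycle $X\mapsto\Res f\,(\partial_\lambda X,\cdot\,)$. For $f=\lambda^n$, this takes the value $\dim\g\neq0$ on the cycle $\sum_je_j\lambda\otimes e^j\lambda^{-n-1}$, where $e_j$ and $e^j$ are dual bases of $\g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lagr} without potentials]
Restrict $\cA$ to $\fa$ and $F$ to $\fa_-$, and call them $\alpha$ and $\vartheta$. Then $\cW$ maps to the differential graded algebra
\[
\cW_\fa=C(\fa,\cO)\oplus C(\fa,\Omega^1_\cO)[-1]\oplus C(\fa,\Hom(\fa_-,\cO))[-2].
\]
The images of $c_f$ and $z_i$ satisfy \eqref{model}. So we have maps of differential graded algebras
\begin{equation}\label{zigzag}
\cM\longrightarrow\cW_\fa\longleftarrow\cT,
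\end{equation}
the second being the inclusion. We show that both are quasi-isomorphisms on each graded piece for the vertical degree. In vertical degree zero this was proved in Section \ref{sec:closedproof}.

Consider the second map in vertical degree one. Since $\cO\cong A\otimes\C[\fa_-]$, the sequence
\[
0\to\cO\otimes_A\Omega^1\to\Omega^1_\cO\to\Hom(\fa_-,\cO)\to0
\]
is exact, and the $\fa_-$-cohomology of its first term is $\Omega^1$, in degree zero. This proves the claim for the second map.

For the first map, the terms containing $\vartheta$ form a subcomplex on both sides. On it, the map is a product of copies of the quasi-isomorphism $K|_\fa\to C(\fa,\cO)$. On the quotient, it is the restriction to $\fa$ of the morphism
\[
K\otimes\operatorname{span}\{c_f\}\to C(L,\Omega^1_\cO),\qquad k\otimes c_f\mapsto k\,\bar c_f.
\]
Both modules are admissible, because the $c_f$ have nonnegative weights and $\Omega^1_\cO$ is dual to the module induced from $L/\fp$. The morphism is a quasi-isomorphism by Lemma \ref{oneforms}. Theorem \ref{comparison} completes the proof.
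\end{proof}

\begin{proof}[Proof of Theorems \ref{closed} and \ref{lagr} with potentials]
Let $\varphi^j$ be homogeneous coordinates on $E$, and let $\xi^j\in\fa^*$ be the corresponding linear forms. Replacing $\cO$ with $\cO\otimes\C[E]$ adjoins to $\cW_\fa$ generators $\varphi^j$ and $\delta\varphi^j$, with
\[
D\varphi^j=\delta\varphi^j+\xi^j,\qquad D\delta\varphi^j=-\xi^j(\vartheta).
\]
Adjoin the same generators to $\cM$, and take for $\cT$ the complex of $A_\fb$. We filter by the degree in the new generators, which is bounded on each cochain. On the associated graded complexes, the maps \eqref{zigzag} are the previous ones tensored with finite-dimensional spaces. So they remain quasi-isomorphisms in each vertical degree.

Setting $\varphi^j$, $\delta\varphi^j$, $\xi^j$ and $\xi^j(\vartheta)$ to zero maps the extended $\cM$ onto $\cM_\fb$. This is also a quasi-isomorphism in each vertical degree. Indeed, after filtering by the number of factors $z_i$ and $c_f$, the only differential left is the Koszul differential $\varphi^j\mapsto\xi^j$, $\delta\varphi^j\mapsto-\xi^j(\vartheta)$. This proves Theorem \ref{lagr}.

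In vertical degree zero we are left with $C(\ft)\otimes\ext(z_1,\dots,z_r)$, where $dz_1=\omega$. As $\omega$ still has infinite rank on $\ft$, Theorem \ref{closed} follows as before.
\end{proof}

\section{Example: the KdV hierarchy and its potential forms}\label{sec:kdv}

Take $\g=\mathfrak{sl}_2$ with the principal grading, so that $\ell=2$ and
\[
\Lambda=\begin{pmatrix}0&1\\ \lambda&0\end{pmatrix}.
\]
Then $\fa$ is spanned by the odd powers of $\Lambda$, and $A=\C[u,u_x,\dots]$, where $u$ has weight two. There is one time $t_j$ and one conservation law $\theta_j$ for each odd $j>0$. With a suitable normalisation of the $\theta_j$, Theorem \ref{closed} reads
\[
H(\fa_+,A)\cong\ext(dt_1,dt_3,\dots;\theta_1,\theta_3,\dots)\Big/\Big(\sum_jdt_j\wedge\theta_j\Big).
\]

Introduce potentials for the first $k$ conservation laws, so that $\fb$ is spanned by the $\Lambda^{-j}$ with $j\ge2k+1$. The residue $\Res\lambda^n(\Lambda^{-i},\Lambda^{-j})$ is nonzero exactly when $i+j=2n+2$. Hence \eqref{isotropy} holds exactly for $n<2k$.

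\begin{crll}
The KdV hierarchy with potentials for its first $k$ conservation laws has $\dim\LM^2=2k$. In particular, every Lagrangian $2$-form of the KdV hierarchy itself is trivial. The potential KdV hierarchy has exactly two independent ones, of weights $2$ and $4$.
\end{crll}

The class of weight $2$ is that of the multiform of \cite{SV}, whose first coefficients are used in \cite{CS}. To see that it is nontrivial, write $v$ for the potential. The $dx$-component of its symplectic multiform is a nonzero multiple of $\delta v\wedge\delta v_x$, which is not a total $x$-derivative. A second multiform is what the bi-Hamiltonian construction of \cite{VV} leads one to expect. The corollary shows that there is no third.

For the principal hierarchy of any $\g$, adjoin potentials for all conservation laws of weight at most $N$. Then there is one Lagrangian $2$-form for each positive multiple of the Coxeter number which is not a sum of two affine exponents larger than $N$.

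\section{Example: the modified KdV hierarchy and quantisation}\label{sec:mkdv}

In the modified case for $\mathfrak{sl}_2$ we have $A=\C[p,p_x,\dots]$, where $p$ has weight one. Let $\theta_0$ be the conservation law with density $p$. Theorem \ref{closed} gives
\begin{equation}\label{mkdv}
H(\fa_+,A)\cong\ext(dt_1,dt_3,\dots;\theta_1,\theta_3,\dots)\Big/\Big(\sum_jdt_j\wedge\theta_j\Big)\otimes\ext(\theta_0)\otimes\C[w_1].
\end{equation}
In degree two and weight zero we find the classes $dt_j\wedge\theta_j$ and one more, $w_1$. In degree two and positive odd weight $j$ we find only $\theta_0\wedge\theta_j$. This agrees with the groups computed by another method in \cite[Theorems C and D]{Y}, where the extra class is identified with the Lagrangian multiform of potential mKdV on solutions.

We turn to quantisation. Feigin and Frenkel \cite{FF96} proved that the Hamiltonians of the principal hierarchies deform to commuting local integrals of motion. These lie in the $W$-algebra, and hence in a Heisenberg vertex algebra.

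After the usual rescaling, each of these algebras becomes a graded vertex algebra $\widehat A$, free over a ring $\C[[\varepsilon]]$, with $\widehat A/\varepsilon\widehat A=A$. The rescaled zero modes of the quantum Hamiltonians are commuting derivations $\widehat\partial_a$ which deform the $\partial_a$, and $\widehat\partial_\Lambda$ is the translation operator $T$. The complex of quantum forms is $C(\fa_+,\widehat A)$. For mKdV this is the complex of \cite{Y}, with all times included and with complex coefficients.

\begin{thrm}[Quantisation of closed forms]\label{quantum}
For the KdV and mKdV hierarchies, $H(\fa_+,\widehat A)$ has no $\varepsilon$-torsion, and
\[
H^q(\fa_+,\widehat A)\big/\varepsilon H^q(\fa_+,\widehat A)\cong H^q(\fa_+,A)
\]
in every degree $q$ and every weight. For the unmodified principal hierarchy of any $\g$ of rank at least two, every class of degree less than $2m_2-1$ lifts to a quantum class.
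\end{thrm}

\begin{proof}
We first lift the generators. Suppose that $\widehat h$ has positive weight and that $\widehat\partial_a\widehat h=T\widehat\theta(a)$ for all $a$. Since $T$ is injective in positive weights and the $\widehat\partial_a$ commute, the $1$-form $\widehat\theta$ is closed. This applies to the densities of the quantum Hamiltonians. In the modified case it also applies to the Heisenberg current.

In each positive weight $j$, the classical limits of the Hamiltonians give $\dim\fa_{-j}$ independent conservation laws. So by Theorem \ref{closed}, the forms $\widehat\theta$ and the $dt$'s lift all of $H^1(\fa_+,A)$. For mKdV, every class of degree two and weight zero lifts by \cite[Theorem D]{Y}. In particular $w_1$ does.

By Theorem \ref{closed}, every class under consideration is represented by a sum $\sum_Jdt_J\wedge\Pi_J$. Here $dt_J$ runs over the monomials in the $dt$'s, and each $\Pi_J$ is a polynomial in fixed representatives of the remaining generators. The sum may be infinite, but only finitely many terms contribute to a given coefficient.

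Replace each generator by its lift, and each product by the normally ordered product, nested in any fixed way. The $\widehat\partial_a$ are derivations of that product, so the resulting quantum form is closed. It reduces to the given form modulo $\varepsilon$.

For KdV and mKdV, the reduction map on cohomology is therefore surjective in all degrees. The long exact sequence of $0\to\widehat A\xrightarrow{\varepsilon}\widehat A\to A\to0$ gives the remaining assertions.
\end{proof}

We have not determined which of the generators $z_i$ and $w_i$ with $i\ge2$ survive quantisation.

\section{Example: the AKNS hierarchies}\label{sec:akns}

Let $\g$ be arbitrary, and take $s=0$, $\ell=1$ and $\Lambda=\lambda\mu$, with $\mu\in\h$ regular. Then $\fa=\h[\lambda^{\pm1}]$. The algebra $A$ consists of the differential polynomials in a field $q$ with values in $\h^\perp$, and the Lax operator is $\partial_x+\lambda\mu+q$. The times include the $r$ flows of grade zero, which rescale the root components of $q$.

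By Theorem \ref{closed}, there are exactly $r$ independent conservation laws in each positive weight. Together with the $dt$'s and the classes $z_2,\dots,z_r$, they generate all closed forms.

With potentials for the conservation laws of weight at most $k$, we have $\fb=\lambda^{-k-1}\h[\lambda^{-1}]$. Condition \eqref{isotropy} then holds exactly for $n\le2k$.

\begin{crll}
For every simple $\g$ and regular $\mu$, the AKNS hierarchy has exactly one Lagrangian $2$-form, up to scale and trivial terms. It has weight one. Its symplectic multiform is likewise unique up to scale and equivalence. With potentials for the conservation laws of weight at most $k$, one has $\dim\LM^2=2k+1$.
\end{crll}

For $\g=\mathfrak{sl}_2$, with fields $q$ and $r$, the unique class is that of the multiform of \cite{CS2}, which extends to all times the one studied in \cite{SNC,CS}. Indeed, the $dx$-component of its symplectic multiform is a nonzero multiple of $\delta q\wedge\delta r$, which is not a total $x$-derivative. So this multiform is the only nontrivial polynomial solution of the multiform equations in degree two. A second one appears only after potentials are introduced, and the first potential brings two more at once.

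\begin{thebibliography}{99}
\small
\bibitem{LN} S. Lobb and F. Nijhoff, ``Lagrangian multiforms and multidimensional consistency,'' \emph{J. Phys. A} 42 (2009), 454013.
\bibitem{CS} V. Caudrelier and M. Stoppato, ``Hamiltonian multiform description of an integrable hierarchy,'' arXiv:2004.01164.
\bibitem{Magri} F. Magri, ``A simple model of the integrable Hamiltonian equation,'' \emph{J. Math. Phys.} 19 (1978), 1156--1162.
\bibitem{SV} Yu. B. Suris and M. Vermeeren, ``On the Lagrangian structure of integrable hierarchies,'' arXiv:1510.03724.
\bibitem{SNC} D. Sleigh, F. Nijhoff and V. Caudrelier, ``Variational symmetries and Lagrangian multiforms,'' arXiv:1906.05084.
\bibitem{PV} M. Petrera and M. Vermeeren, ``Variational symmetries and pluri-Lagrangian structures for integrable hierarchies of PDEs,'' arXiv:1906.04535.
\bibitem{CS2} V. Caudrelier and M. Stoppato, ``Multiform description of the AKNS hierarchy and classical $r$-matrix,'' \emph{J. Phys. A} 54 (2021), 235204.
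\bibitem{CSV} V. Caudrelier, M. Stoppato and B. Vicedo, ``Classical Yang--Baxter equation, Lagrangian multiforms and ultralocal integrable hierarchies,'' \emph{Commun. Math. Phys.} 405 (2024).
\bibitem{VV} P. Vergallo and M. Vermeeren, ``Duality of Hamiltonian and Lagrangian formulations for integrable systems,'' arXiv:2604.19655.
\bibitem{FF95} B. Feigin and E. Frenkel, ``Kac--Moody groups and integrability of soliton equations,'' \emph{Invent. Math.} 120 (1995), 379--408.
\bibitem{FF96} B. Feigin and E. Frenkel, ``Integrals of motion and quantum groups,'' in \emph{Lecture Notes in Math.} 1620, Springer, 1996; hep-th/9310022.
\bibitem{Y} S. Yanagida, ``Cohomology and quantization of Lagrangian multiforms for the KdV hierarchy,'' arXiv:2612.05987.
\bibitem{DS} V. Drinfeld and V. Sokolov, ``Lie algebras and equations of Korteweg--de Vries type,'' \emph{J. Soviet Math.} 30 (1985), 1975--2036.
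\bibitem{GHM} M. de Groot, T. Hollowood and J. L. Miramontes, ``Generalized Drinfel'd--Sokolov hierarchies,'' \emph{Commun. Math. Phys.} 145 (1992), 57--84.
\bibitem{NS} A. Nakayashiki and F. Smirnov, ``Cohomologies of affine hyperelliptic Jacobi varieties and integrable systems,'' \emph{Commun. Math. Phys.} 217 (2001), 623--652.
\bibitem{Nak} A. Nakayashiki, ``On the cohomology of theta divisors of hyperelliptic Jacobians,'' \emph{Contemp. Math.} 309 (2002).
\bibitem{BBS} O. Babelon, D. Bernard and F. Smirnov, ``Null-vectors in integrable field theory,'' \emph{Commun. Math. Phys.} 186 (1997), 601--648.
\bibitem{KP} I. Krichever and D. H. Phong, ``Symplectic forms in the theory of solitons,'' hep-th/9708170.
\bibitem{NP} Y. Nutku and M. Pavlov, ``Multi-Lagrangians for integrable systems,'' \emph{J. Math. Phys.} 43 (2002), 1441--1459.
\bibitem{MNR} J. Faria Martins, F. Nijhoff and D. Riccombeni, ``The Darboux-KP system as an integrable Chern--Simons multiform theory in infinite dimensional space,'' \emph{Phys. Rev. D} 109 (2024).
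\bibitem{SW} J. Sanders and J. P. Wang, ``On the integrability of homogeneous scalar evolution equations,'' \emph{J. Differential Equations} 147 (1998), 410--434.
\bibitem{BF} D. Ben-Zvi and E. Frenkel, ``Spectral curves, opers and integrable systems,'' \emph{Publ. Math. IH\'ES} 94 (2001), 87--159.
\bibitem{Na} S. Nakatsuka, ``A geometric construction of integrable Hamiltonian hierarchies associated with the classical affine $W$-algebras,'' arXiv:2006.00302.
\bibitem{Kh} I. Khavkine, ``Presymplectic current and the inverse problem of the calculus of variations,'' \emph{J. Math. Phys.} 54 (2013), 111502.
\bibitem{Fe} B. Feigin, ``Cohomology of groups and algebras of currents,'' \emph{Uspekhi Mat. Nauk} 35 (1980), no. 2.
\bibitem{Le} J. Lepowsky, ``Generalized Verma modules, loop space cohomology and Macdonald-type identities,'' \emph{Ann. Sci. \'Ecole Norm. Sup.} 12 (1979), 169--234.
\bibitem{Ku} S. Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Birkh\"auser, 2002.
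\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University Press, 1986.
\bibitem{GL} H. Garland and J. Lepowsky, ``Lie algebra homology and the Macdonald--Kac formulas,'' \emph{Invent. Math.} 34 (1976), 37--76.
\bibitem{Ka} J. Kalkman, ``BRST model for equivariant cohomology and representatives for the equivariant Thom class,'' \emph{Commun. Math. Phys.} 153 (1993), 447--463.
\end{thebibliography}
\end{document}
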